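\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[centering,margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\Ad{\operatorname{Ad}}
\def\sgn{\operatorname{sgn}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\La{\Lambda}
\def\ph{\varphi}
\def\ii{\mathrm{i}}
\def\bi{\mathbf i}
\def\bj{\mathbf j}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Cc{\mathcal C}
\def\Hc{\mathcal H}
\def\Mc{\mathcal M}
\def\Pc{\mathcal P}
\def\Vc{\mathcal V}
\def\Wc{\mathcal W}
\def\hgt{\mathfrak h}
\def\sl{\mathfrak{sl}}
\newcommand{\ha}[1]{\langle#1\rangle}

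\begin{document}

\title{Tensor products of positive representations via wave operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Schrader and Shapiro that the tensor product of two positive representations of $U_q(\sl_{n+1})$ is a direct integral of positive representations. After one explicit conjugation, $\Pc_\la\otimes\Pc_\mu$ is a perturbation of an action that is visibly such a direct integral. Each of the two actions commutes with a twist operator, and the wave operator of this pair of twists is the Clebsch--Gordan intertwiner. As in the original proof, the Plancherel theorem for $q$-Whittaker functions is taken as an input. Here it is needed only to see that the wave operator is onto.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\hbar>0$ and put $q=e^{\pi\ii\hbar^2}$. Ponsot and Teschner~\cite{PT01} studied a family of representations of $U_q(\sl_2)$ whose Chevalley generators are positive self-adjoint operators, and showed that the tensor product of two members of the family is a direct integral of members of the family. Frenkel and Ip~\cite{FI14} constructed such \emph{positive representations} $\Pc_\la$ of $U_q(\sl_{n+1})$, labelled by the points of
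$$
\hgt_n=\{(\la_0,\dots,\la_n)\in\R^{n+1}\mid \la_0+\dots+\la_n=0\},
$$
and conjectured that they have the same property. The conjecture was settled by Schrader and Shapiro~\cite{SS17,SS18}. To state their result, let $\Cc^+\subset\hgt_n$ be the chamber $\nu_0\le\dots\le\nu_n$, with the Sklyanin measure
$$
dm(\nu)=\prod_{j<k}4\sinh\big(\pi\hbar(\nu_j-\nu_k)\big)\sinh\big(\pi\hbar^{-1}(\nu_j-\nu_k)\big)\,d\nu .
$$
Let $\Mc^\nu_{\la,\mu}$ be the positive representation, with monodromies $\la,\mu,\nu$, of the quantum torus attached to $PGL_{n+1}$-local systems on the sphere with three punctures.

\begin{theorem}
\label{main}
For all $\la,\mu\in\hgt_n$ there is a unitary operator
$$
\mathfrak I\colon\Pc_\la\otimes\Pc_\mu\longrightarrow\int^\oplus_{\Cc^+}\Pc_\nu\otimes\Mc^\nu_{\la,\mu}\,dm(\nu)
$$
which intertwines the self-adjoint operators representing the generators $E_i,F_i,K_i$ of $U_q(\sl_{n+1})$. On the right, the quantum group acts trivially on $\Mc^\nu_{\la,\mu}$.
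\end{theorem}

In~\cite{SS17} this is proved under the hypothesis that the $q$-Whittaker functions of~\cite{KLS02} satisfy the Plancherel formula, and the hypothesis is verified in~\cite{SS18}. We rely on the same input and do not reprove it. The form in which we use it is Theorem~\ref{plancherel}: the Whittaker transform is unitary and diagonalizes the Baxter operator of the Toda chain. Our aim is to replace the argument of~\cite{SS17}, from which we take only the definitions.

That argument constructs cluster charts for $\Pc_\nu$ and for $\Pc_\la\otimes\Pc_\mu$ in which the two actions can be compared term by term. The charts are reached through flips of triangulations and three further mutation sequences. The generators are followed along the way as path sums in networks on a universal cover, and the Toda Hamiltonians are finally recognized in one of these sums. We need none of these charts or networks, and we never compute a Casimir element. The proof has three steps.

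\begin{enumerate}
\item A finite product $W$ of quantum dilogarithms conjugates $\Delta(F_i)$ to $1\otimes F_i$, and $\Delta(E_i)$ to a sum $E^0_i+E_i\otimes1$. If the term $E_i\otimes1$ is dropped, one gets the direct integral of the $\Pc_\nu$ over all $\nu\in\hgt_n$, with the weight spaces of $\Pc_\la$ as multiplicity spaces.
\item This unperturbed action commutes with the Gaussian $G=e^{\pi\ii|\nu|^2}$. The true action commutes with $D=G\Phi$, where $\Phi$ is a second product of dilogarithms. Over $\Cc^+$, powers of $G$ switch off the term $E_i\otimes 1$. Hence the wave operator $J=\lim D^kG^{-k}$ is an isometric intertwiner.
\item The operator $\Phi$ depends on two words in the letters $1,\dots,n$, and surjectivity of $J$ is insensitive to elementary moves of these words. So we may take both to be Coxeter words. In that case $J$ intertwines two commutative families with simple Lebesgue spectrum, and is therefore onto.
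\end{enumerate}

Several ingredients have a history. The use of form sums for the generators is due to De Commer, Schrader, Shapiro and Voigt~\cite{DSSV25}. The operator $W$ is a version of the factorized $R$-matrix and of the flip operator of~\cite{SS16,Ip18,DSSV25}; see also~\cite{DJM26} for such products attached to words. The operator $D$ plays the role of the Dehn twist around the two punctures, whose spectral theory goes back to Kashaev~\cite{Kas01} in rank one and to~\cite{SS18} in higher rank. The infinite product defining $J$ is modelled on the solution in~\cite{ABRR98} of the equation for the fusion operator of Verma modules, and we prove its convergence by Cook's method~\cite{RS79}. The moves on words are those of~\cite{FG06b}, and the idea of reducing cyclic words to Coxeter words is already present in~\cite{SS17}. Since we do not follow the generators through these moves, we only need to know that a reduction exists. What appears to be new is the construction of the Clebsch--Gordan map as a wave operator.

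Section~\ref{sec-dilog} collects the rules for conjugating by a quantum dilogarithm. Section~\ref{sec-real} defines $\Pc_\la$ and contains our only computation with quivers. Steps (1), (2) and (3) occupy Sections~\ref{sec-tensor}, \ref{sec-wave} and~\ref{sec-toda}. The proof is assembled in Section~\ref{sec-int}.

\section{Quantum dilogarithms and positive operators}
\label{sec-dilog}

\subsection{Heisenberg operators}
By a \emph{Heisenberg operator} on $L^2(\R^d)$ we mean a real affine-linear combination of the operators $x_j$ and $p_j=\frac1{2\pi\ii}\partial_j$. Such operators are self-adjoint. We define their pairing by $[\ell,\ell']=\frac1{2\pi\ii}(\ell,\ell')$, so that $(p_j,x_j)=1$, and we write
$$
X(\ell)=e^{2\pi\hbar\ell}.
$$
Sums of such positive operators are always understood as \emph{form sums}: $\sum_sX(\ell_s)$ is the self-adjoint operator of the closed form $\sum_s\|X(\ell_s)^{1/2}f\|^2$. The form is densely defined, because its domain contains the Hermite functions. Form sums are associative and commutative, and they commute with unitary conjugation and with direct integrals. The form sum extends the algebraic sum, so it is the closure of the latter whenever the latter is essentially self-adjoint.

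\subsection{The non-compact quantum dilogarithm}
We use Faddeev's function
$$
\ph(z)=\exp\left(\frac14\int_{\R+\ii0}\frac{e^{-2\ii zt}}{\sinh(\hbar t)\sinh(\hbar^{-1}t)}\frac{dt}t\right)
$$
and the following standard facts about it, see~\cite{FKV01,Kas01}.
\begin{enumerate}
\item[(a)] It is meromorphic. Its poles are the points of $\frac\ii2(\hbar+\hbar^{-1})+\ii\hbar\Z_{\ge0}+\ii\hbar^{-1}\Z_{\ge0}$, and its zeros are their negatives.
\item[(b)] $\overline{\ph(z)}\ph(\bar z)=1$ and $\ph(z-\ii\hbar/2)=(1+e^{2\pi\hbar z})\ph(z+\ii\hbar/2)$.
\item[(c)] $\ph(z)\ph(-z)$ is a constant multiple of $e^{\pi\ii z^2}$. As $\Re z\to-\infty$, $\ph(z)$ tends to $1$ exponentially fast, uniformly in $|\Im z|\le\hbar/2$.
\item[(d)] If $(\ell,u)=1$, then $\ph(\ell)\ph(u)=\ph(u)\ph(\ell+u)\ph(\ell)$.
\end{enumerate}
By (b), $\ph(u)$ is unitary for each Heisenberg operator $u$. The next two lemmas are known, see~\cite{DSSV25}. We include their short proofs.

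\begin{lemma}
\label{rules}
Conjugation $\Ad_{\ph(u)}\colon A\mapsto\ph(u)A\ph(u)^{-1}$ acts as follows:
\begin{align*}
X(\ell)&\longmapsto X(\ell) &&\text{if } (u,\ell)=0,\\
X(\ell)&\longmapsto X(\ell)+X(\ell+u) &&\text{if } (u,\ell)=1,\\
X(\ell)+X(\ell+u)&\longmapsto X(\ell) &&\text{if } (u,\ell)=-1.
\end{align*}
\end{lemma}

\begin{proof}
The first rule is clear. For the third, the Stone--von Neumann theorem lets us take $\ell=p$ and $u=x$ on $L^2(\R)$. Let $\mathbb H$ be the Hardy space of the strip $-\hbar/2<\Im z<0$. The form of $X(p)$ is $\int|f(x-\ii\hbar/2)|^2dx$, with domain $\mathbb H$. Hence the form of $X(p+x)=e^{-\pi\ii x^2}X(p)e^{\pi\ii x^2}$ is $\int e^{2\pi\hbar x}|f(x-\ii\hbar/2)|^2dx$, with domain $e^{-\pi\ii z^2}\mathbb H$. By (a) and (c), $|\ph(z)|$ is comparable to $1+|e^{\pi\ii z^2}|$ on the closed strip, so the intersection of the two domains is $\ph^{-1}\mathbb H$. By (b), $|\ph(x-\ii\hbar/2)|^2=1+e^{2\pi\hbar x}$. Thus $X(p)+X(p+x)=\ph(x)^{-1}X(p)\ph(x)$. The complex conjugate of this identity is the second rule.
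\end{proof}

We call $\ell_1,\dots,\ell_m$ a \emph{chain} if $(\ell_s,\ell_t)=1$ for all $s<t$. Define a function $g$ on $\R_{>0}$ by $g(e^{2\pi\hbar x})=\ph(x)$.

\begin{lemma}
\label{chain}
Let $\ell_1,\dots,\ell_m$ be a chain, and let $Y=\sum_sX(\ell_s)$. Conjugation by $\ph(\ell_{s+1}-\ell_s)$ deletes the term $X(\ell_{s+1})$ from $Y$. Moreover, $g(Y)=\ph(\ell_m)\cdots\ph(\ell_1)$.
\end{lemma}

\begin{proof}
The operator $v=\ell_{s+1}-\ell_s$ satisfies $(v,\ell_s)=-1$ and commutes with $\ell_t$ for $t\ne s,s+1$. So the first claim follows from Lemma~\ref{rules}. Taking $s=1$ and using induction on $m$, we get $g(Y)=\ph(\ell_m)\cdots\ph(\ell_3)\,\ph(v)^{-1}\ph(\ell_1)\ph(v)$. By (d), the last three factors equal $\ph(\ell_2)\ph(\ell_1)$.
\end{proof}

\section{Cluster realization of the positive representations}
\label{sec-real}

\subsection{The quiver}
We recall the construction of~\cite{SS16} and~\cite[Section 3]{SS17}, which is based on~\cite{FG06a}. Consider an equilateral triangle $ABC$ subdivided into $(n+1)^2$ small triangles. The vertices of its quiver are the vertices of the subdivision other than $A,B,C$. An edge joining two of them is an arrow, pointing in the direction of $\overrightarrow{AB}$, $\overrightarrow{BC}$ or $\overrightarrow{CA}$. The arrows lying on the boundary have weight $\frac12$. The others have weight $1$, and they form \emph{rows}: the $A$-rows run from the side $AB$ to $AC$, the $B$-rows from $BC$ to $AB$, and the $C$-rows from $AC$ to $BC$.

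Take two copies $T_1,T_2$ of the triangle, and glue the side $AC$ of each to the side $BC$ of the other so that the corners $C$ match. The result is a punctured disk. For $1\le i\le n$, let $l_i\in AB$ and $o_i\in AC$ be the vertices of $T_1$ at distance $i$ from $A$, and let $r_i\in AB$ be the vertex of $T_2$ at distance $i$ from $B$. The rows join up into three families of paths, each having one path of every \emph{color} $i$:
\begin{itemize}
\item the \emph{$E$-path}: an $A$-row of $T_1$ from $l_i$ to $o_i$, then a $B$-row of $T_2$ ending at $r_i$;
\item the \emph{$F$-path}: an $A$-row of $T_2$ starting at $r_i$, then a $B$-row of $T_1$ ending at $l_i$;
\item the \emph{loop}: a $C$-row of $T_1$ starting at $o_i$, then a $C$-row of $T_2$ ending at $o_i$.
\end{itemize}

Let $\La$ be the real vector space with a basis $e_v$ indexed by the $n^2+3n$ vertices. Its skew form $(e_v,e_w)$ is the total weight of the arrows $v\to w$ minus that of the arrows $w\to v$. Let $\kappa_i$, $\kappa_i'$ and $\omega_i$ be the sums of the $e_v$ over the vertices of the $E$-path, the $F$-path and the loop of color $i$. For an arrow $\alpha$ of one of the paths, let $\xi_\alpha$ be the sum of the $e_v$ from the start of the path up to and including the tail of $\alpha$.

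\begin{defn}
The positive representation $\Pc_\la$ is the irreducible representation of $\La$ by Heisenberg operators in which $\omega_i=\la_i-\la_{i-1}$ and $\kappa_i+\kappa_i'=0$. The generators of $U_q(\sl_{n+1})$ act by
$$
E_i=\sum_\alpha X(\xi_\alpha),\qquad F_i=\sum_\beta X(\xi_\beta),\qquad K_i=X(\kappa_i),
$$
where $\alpha$ and $\beta$ run over the arrows of the $E$-path and the $F$-path of color $i$.
\end{defn}

That these conditions determine the representation follows from part~(4) of the next lemma.

\subsection{Pairings}
Let $\xi_i^-$ and $\xi_i^+=\xi_i^-+e_{o_i}$ be the vectors of the two $E$-arrows that enter and leave $o_i$. For an arrow $\alpha$ of the $i$-th loop, put $\sigma_\alpha=\xi_\alpha-\xi_i^+$. Thus
\beq
\label{ends}
\sigma_\alpha=-\xi_i^-\ \text{ for the first arrow},\qquad \sigma_\alpha=\omega_i-\xi_i^+\ \text{ for the last arrow}.
\eeq
For an $E$-arrow $\beta$, put $\eps_\beta=-1$ if it lies in $T_1$ and $\eps_\beta=1$ if it lies in $T_2$. For arrows of different families, put
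$$
\ha{\alpha,\beta}=\begin{cases}1&\text{if the head of $\alpha$ is the tail of $\beta$},\\-1&\text{if the head of $\beta$ is the tail of $\alpha$},\\0&\text{otherwise}.\end{cases}
$$
Two families never cross a glued side in the same direction, so $\ha{\alpha,\beta}=0$ unless $\alpha$ and $\beta$ lie in the same triangle. We write $(a_{ij})$ for the Cartan matrix.

\begin{lemma}
\label{pairings}
Let $\alpha$ and $\beta$ denote arrows of colors $i$ and $j$.
\begin{enumerate}
\item The arrows of each family can be numbered so that the numbers increase along each path, the first rows of all paths precede the second rows, and the following holds. For two $E$-arrows or two $F$-arrows, $(\xi_\alpha,\xi_\beta)=\frac12a_{ij}\sgn(\beta-\alpha)$. For two loop arrows, $(\sigma_\alpha,\sigma_\beta)=\frac12a_{ij}\sgn(\beta-\alpha)$.
\item We have $(\kappa_i,\kappa_j)=0$ and $(\sigma_\alpha,\kappa_j)=-\frac12a_{ij}$. The pairing $(\xi_\alpha,\kappa_j)$ is $\frac12a_{ij}$ for an $E$-arrow and $-\frac12a_{ij}$ for an $F$-arrow.
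\item For an $E$-arrow and an $F$-arrow, $(\xi_\alpha,\xi_\beta)=\ha{\alpha,\beta}$. For a loop arrow $\alpha$, the pairing $(\sigma_\alpha,\xi_\beta)$ is $\ha{\alpha,\beta}$ if $\beta$ is an $F$-arrow, and $\ha{\alpha,\beta}-\frac12\eps_\beta a_{ij}$ if $\beta$ is an $E$-arrow.
\item The vectors $\omega_i$ and $\kappa_i+\kappa_i'$ form a basis of the kernel of the skew form.
\end{enumerate}
\end{lemma}

\begin{proof}
We first work in one triangle. Let $z=\sum z_ve_v$, with $z_v=0$ at the three corners. An arrow $\alpha$ of a row is the short diagonal of a rhombus made of two small triangles. Let $\rho_\alpha(z)$ be the sum of the $z_v$ at the two ends of $\alpha$, minus the sum at the other two vertices of the rhombus. For a boundary vertex $v$ with neighbors $v',v''$ on its side, let $c_v(z)=z_v-\frac12(z_{v'}+z_{v''})$. If a row has vertices $v_0,\dots,v_m$ and arrows $\alpha_1,\dots,\alpha_m$, then listing the arrows at each vertex gives
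$$
(e_{v_0},\cdot)=\rho_{\alpha_1}-c_{v_0},\qquad (e_{v_t},\cdot)=\rho_{\alpha_{t+1}}-\rho_{\alpha_t}\ \ (0<t<m),\qquad (e_{v_m},\cdot)=c_{v_m}-\rho_{\alpha_m}.
$$
So the sum $\gamma_\alpha$ of the row up to the tail of $\alpha$, and the sum $k$ of the whole row, satisfy
\beq
\label{row}
(\gamma_\alpha,\cdot)=\rho_\alpha-c_{v_0},\qquad(k,\cdot)=c_{v_m}-c_{v_0}.
\eeq
Order parallel arrows by the positions of their midpoints along their common direction. Ties occur only when $a_{ij}=0$, and we break them arbitrarily. We make two observations.
\begin{enumerate}
\item[(i)] If $\beta$ is parallel to $\alpha$, then $\rho_\alpha(\gamma_\beta)=\frac12a_{ij}(1+\sgn(\beta-\alpha))$ and $c_{v_0}(\gamma_\beta)=\frac12a_{ij}$.
\item[(ii)] If it is not, then $\rho_\alpha(\gamma_\beta)=\ha{\alpha,\beta}$, and $\rho_\alpha$ vanishes on the sum of the row of $\beta$.
\end{enumerate}
For (i), note that the rhombus has two vertices on the row of $\alpha$, and one on each neighboring line, level with the midpoint of $\alpha$. For (ii), note that a side of the rhombus has ends of opposite signs. So only an arrow $\beta$ which is itself such a side can contribute, and it contributes the sign of its tail.

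Now embed $\La$ isometrically in the direct sum of the spaces of $T_1$ and $T_2$, sending a glued vertex to the sum of its two copies. For an arrow in the second row of its path, add to $\gamma_\alpha$ the sum of the first row. Then $\xi_\alpha=\gamma_\alpha$ for $E$- and $F$-arrows. For loop arrows $\sigma_\alpha=\gamma_\alpha-k_i$, where $k_i$ is the sum of the $A$-row of $T_1$ from $l_i$ to $o_i$. By~\eqref{row} and (i), we have $(\gamma_\alpha,\gamma_\beta)=\frac12a_{ij}\sgn(\beta-\alpha)$ within each family. For a loop arrow $\beta$, formula~\eqref{row} also gives $(k_i,\gamma_\beta)=\frac12a_{ij}$ and $(k_i,k_j)=0$, so the terms with $k$ cancel in $(\sigma_\alpha,\sigma_\beta)$. This proves (1).

At a glued vertex, the functionals $c_v$ of the two triangles agree on $\La$. Hence~\eqref{row} gives the following identities on $\La$:
\begin{align*}
(\xi_\alpha,\cdot)&=\rho_\alpha-c_{l_i}\quad\text{for $E$-arrows}, & (\sigma_\alpha,\cdot)&=\rho_\alpha+c_{l_i}-2c_{o_i},\\
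(\xi_\alpha,\cdot)&=\rho_\alpha-c_{r_i}\quad\text{for $F$-arrows}, & (\kappa_i,\cdot)&=-(\kappa_i',\cdot)=c_{r_i}-c_{l_i}.
\end{align*}
Parts (2) and (3) follow from these and (ii).

The vectors $\kappa_i,\kappa'_i$ and the $\xi_\alpha$ of the $E$- and $F$-arrows span $\La$. So the same identities and (ii) show that the independent vectors $\omega_i$ and $\kappa_i+\kappa_i'$ lie in the kernel. Conversely, let $z$ be in the kernel. The equations $(\kappa_i,z)=0$ say that $z_{l_i}=z_{r_i}$ for all $i$. After subtracting a combination of the $\kappa_i+\kappa_i'$, we may assume that $z$ vanishes on both sides $AB$. Then $\rho_\alpha(z)=0$ for each arrow of an $A$-row. This means that $z$ has equal increments along the two sides of the rhombus that are parallel to $AB$. By induction on the distance from $AB$, $z$ is constant on each loop. This proves (4).
\end{proof}

By (4), $\Pc_0$ has a model on $\Vc=L^2(\R^{n(n+1)/2})$. Put $t_i=\frac12(\nu_i-\nu_{i-1})$. Adding $2t_i$ to $e_{o_i}$ and $-t_i$ to $e_{l_i}$ turns this into a model of $\Pc_\nu$ on the same space. The operators $F_i$ do not change, while on the $E$-path of color $i$
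\beq
\label{shift}
\xi_\alpha\longmapsto\xi_\alpha+\eps_\alpha t_i,\qquad\kappa_i\longmapsto\kappa_i+t_i.
\eeq

The orthogonal complement of the $\kappa_i$ in $\La$ is given by the equations $z_{l_i}=z_{r_i}$. This is the space of the quiver obtained by gluing the two remaining sides, that is, the quiver of the sphere with three punctures. The kernel of its form is spanned by $\kappa_i,\kappa'_i,\omega_i$, which are the monodromies at the three punctures, and its rank is $n(n-1)$. By definition, $\Mc^\nu_{\la,\mu}$ is the irreducible representation in which these monodromies are given by $\la,\mu,\nu$. Shifting the generators by scalars, we realize all the $\Mc^\nu_{\la,\mu}$ on one space $\Mc=L^2(\R^{n(n-1)/2})$.

\subsection{Conjugating along a path}
The following lemma accounts for all the commutation relations that we need.

\begin{lemma}
\label{sweep}
Let $\alpha_1,\dots,\alpha_m$ be consecutive arrows of a path, passing through the vertices $v_0,\dots,v_m$, and let $\pi$ be an $E$- or $F$-path from another family. Let $u_1,\dots,u_m$ and $\eta_\beta$, $\beta\in\pi$, be Heisenberg operators with $(u_t,\eta_\beta)=\ha{\alpha_t,\beta}$. Denote by $\eta_v^-$ and $\eta_v^+$ the operators of the arrows of $\pi$ entering and leaving $v$. Suppose that $u_{t+1}-u_t=\eta^+_{v_t}-\eta^-_{v_t}$ whenever $0<t<m$ and $v_t\in\pi$. Then conjugation by $\ph(u_m)\cdots\ph(u_1)$ sends
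$$
\sum_{\beta\in\pi}X(\eta_\beta)+X(\eta^-_{v_0}+u_1)\quad\text{to}\quad\sum_{\beta\in\pi}X(\eta_\beta)+X(\eta^+_{v_m}+u_m).
$$
Here a term is omitted if the arrow of $\pi$ it refers to does not exist.
\end{lemma}

\begin{proof}
For $m=1$ this is Lemma~\ref{rules}, since $u_1$ pairs to $-1$ with $\eta^-_{v_0}$, to $1$ with $\eta^+_{v_1}$, and to $0$ with the other $\eta_\beta$. The general case follows by iteration. Indeed, for $0<t<m$ the vertex $v_t$ is not an endpoint of $\pi$, and if it lies on $\pi$ then $\eta^+_{v_t}+u_t=\eta^-_{v_t}+u_{t+1}$.
\end{proof}

\section{The tensor product and its twist}
\label{sec-tensor}

\subsection{Arrays}
\begin{defn}
Let $\bi=(i_1,i_2,\dots)$ and $\bj=(j_1,j_2,\dots)$ be finite words in the letters $1,\dots,n$, each containing every letter. An \emph{array} of shape $(\bi,\bj)$ is a family $u$ of Heisenberg operators $u_{st}$, indexed by the pairs with $i_s=j_t$, such that
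\beq
\label{array}
(u_{st},u_{s't'})=\tfrac12a_{i_si_{s'}}\big(\sgn(s'-s)+\sgn(t'-t)\big),
\eeq
and $u_{s't}-u_{st}$ does not depend on $t$ when $i_s=i_{s'}$. The \emph{color} of $u_{st}$ is $i_s$.
\end{defn}

The definition is symmetric in rows and columns. Let $\Phi(u)$ be the product of all $\ph(u_{st})$ in lexicographic order, with the first factor on the right. By~\eqref{array}, entries with $s<s'$ and $t>t'$ commute. Hence we get the same operator whether we multiply row by row or column by column. Every row and every column is a chain, so Lemma~\ref{chain} gives
\beq
\label{columns}
\Phi(u)=\cdots g(Y_2)g(Y_1),\qquad Y_t=\sum_sX(u_{st}).
\eeq

\subsection{A first conjugation}
We now work on $\Hc=\Pc_\la\otimes\Pc_\mu$, and put a bar on the Heisenberg operators that act in the first factor. The coproduct is $\Delta(E_i)=E_i\otimes1+K_i\otimes E_i$, $\Delta(F_i)=1\otimes F_i+F_i\otimes K_i^{-1}$, $\Delta(K_i)=K_i\otimes K_i$. In our notation
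$$
\Delta(E_i)=\sum_\alpha X(\bar\xi_\alpha)+\sum_\alpha X(\bar\kappa_i+\xi_\alpha),\qquad
\Delta(F_i)=\sum_\beta X(\xi_\beta)+\sum_\beta X(\kappa'_i+\bar\xi_\beta).
$$
With $\alpha$ running over the $E$-path of color $i$, define
$$
\hat\xi_\alpha=\xi_\alpha+\eps_\alpha\bar\kappa_i,\qquad E_i^0=\sum_\alpha X(\hat\xi_\alpha),\qquad E_i^1=E_i^0+\sum_\alpha X(\bar\xi_\alpha).
$$
Let $s$ run over the $F$-arrows and $t$ over the $E$-arrows in $T_1$. By Lemma~\ref{pairings}(1), the operators $w_{st}=\bar\xi_s+\xi_t$, for $s$ and $t$ of equal color, form an array. Put $W=\Phi(w)$.

\begin{prop}
\label{prop-W}
Conjugation by $W$ sends $\Delta(E_j)$, $\Delta(F_j)$, $\Delta(K_j)$ to $E_j^1$, $1\otimes F_j$, $K_j\otimes K_j$.
\end{prop}

\begin{proof}
By Lemma~\ref{pairings}(2), each $w_{st}$ commutes with $\bar\kappa_j+\kappa_j$. This settles $K_j$.

For $E_j$ we conjugate column by column. We claim that column $t$, of color $i$, replaces the term $X(\bar\kappa_i+\xi_t)$ by $X(-\bar\kappa_i+\xi_t)$ if $j=i$, and does nothing else. Apply Lemma~\ref{sweep} to the $i$-th $F$-path, which runs from $r_i$ to $l_i$, with $\pi$ the $j$-th $E$-path and $\eta_\beta=\bar\xi_\beta$. Its hypotheses hold by Lemma~\ref{pairings}(3). The two extra terms are present only for $j=i$, and then they are $X(\bar\kappa_i+\xi_t)$ and $X(\bar\kappa_i'+\xi_t)$. The remaining terms at this stage are $X(\sgn(t'-t)\bar\kappa_j+\xi_{t'})$ with $t'\ne t$. They commute with the column, because $(\bar\xi_s,\bar\kappa_j)=-\frac12a_{ij}$ and $(\xi_t,\xi_{t'})=\frac12a_{ij}\sgn(t'-t)$. The claim follows, and the final result is $E_j^1$.

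For $F_j$ we conjugate row by row. Consider row $s$, of color $i$. Apply Lemma~\ref{sweep} to the part of the $i$-th $E$-path from $l_i$ to $o_i$, with $\pi$ the $j$-th $F$-path and $\eta_\beta=\xi_\beta$. If $j=i$, the term $X(\kappa'_i+\bar\xi_s)$ is removed. No term is created, since $o_i\notin\pi$. The remaining terms $X(\kappa_j'+\bar\xi_{s'})$ have $s'>s$. They commute with the row, because $(\xi_t,\kappa_j')=-\frac12a_{ij}$ and $(\bar\xi_s,\bar\xi_{s'})=\frac12a_{ij}$. In the end only $1\otimes F_j$ is left.
\end{proof}

\subsection{The unperturbed action}
Consider the commuting operators
$$
h_i=\mu_i-\mu_{i-1}+2\bar\kappa_i,
$$
and let $\Hc_+\subset\Hc$ be the spectral subspace on which all the $h_i$ are positive.

\begin{prop}
\label{prop-free}
There is a unitary isomorphism $\Hc_+\simeq\int^\oplus_{\Cc^+}\Pc_\nu\otimes\Mc\,dm(\nu)$ under which $E^0_i$, $1\otimes F_i$, $K_i\otimes K_i$ become the generators $E_i,F_i,K_i$ of the representations $\Pc_\nu$.
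\end{prop}

\begin{proof}
The $\kappa_i$ commute and are independent modulo the kernel of the form. So $\Pc_\la$ has a model $L^2(\R^n)\otimes\Mc$ in which they are the coordinates on $\R^n$. Define $\nu\in\hgt_n$ by $h_i=\nu_i-\nu_{i-1}$. Then $\Hc=L^2(\hgt_n)\otimes\Vc\otimes\Mc$, and $\Hc_+$ is the part lying over $\Cc^+$. Passing from $\xi_\alpha$, $\kappa_i$ to $\hat\xi_\alpha$, $\kappa_i+\bar\kappa_i$ is the shift~\eqref{shift} with $t_i=\bar\kappa_i$, which turns $\Pc_\mu$ into $\Pc_\nu$. Finally, divide by the square root of the density of $dm$, which is positive inside $\Cc^+$.
\end{proof}

\subsection{The twist}
Say that a Heisenberg operator $\ell$ has \emph{weight} $i$ if $(\ell,h_j)=a_{ij}$ for all $j$. Call an array \emph{graded} if its entries of color $i$ have weight $i$. Let $(a^{jk})$ be the inverse of the Cartan matrix, and put
$$
G=\exp\Big(\pi\ii\sum_{j,k}a^{jk}h_jh_k\Big),\qquad\text{so that}\qquad\Ad_G\ell=\ell-h_i\quad\text{if $\ell$ has weight $i$}.
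$$
For an $E$-arrow $s$ and a loop arrow $t$, both of color $i$, put
\beq
\label{twist-array}
u_{st}=\bar\xi_s+\bar\kappa_i+\sigma_t.
\eeq
By Lemma~\ref{pairings}(1,2), the operator $\bar\xi_s$ has weight $i$, and $u$ is a graded array.

\begin{prop}
\label{prop-D}
The unitary $D=G\Phi(u)$ commutes with $E^1_j$, $1\otimes F_j$ and $K_j\otimes K_j$.
\end{prop}

\begin{proof}
The $h_i$, and hence $G$, commute with $E_j^0$, $1\otimes F_j$ and $K_j\otimes K_j$. By Lemma~\ref{pairings}(2), each $u_{st}$ commutes with $\bar\kappa_j+\kappa_j$. By Lemma~\ref{pairings}(2,3), we have $(u_{st},\xi_\beta)=\ha{t,\beta}$ for $F$-arrows and $(u_{st},\hat\xi_\beta)=\ha{t,\beta}$ for $E$-arrows. Thus Lemma~\ref{sweep} applies to row $s$, which follows the $i$-th loop from $o_i$ to $o_i$, and to any $F$-path or $E$-path.

No $F$-path contains $o_i$, so each row commutes with $1\otimes F_j$. The $j$-th $E$-path contains $o_i$ only if $j=i$. In that case, by~\eqref{ends}, the two extra terms in Lemma~\ref{sweep} have exponents
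$$
(\xi_i^--\bar\kappa_i)+(\bar\xi_s+\bar\kappa_i-\xi_i^-)=\bar\xi_s,\qquad
(\xi_i^++\bar\kappa_i)+(\bar\xi_s+\bar\kappa_i+\omega_i-\xi_i^+)=\bar\xi_s+h_i .
$$
So row $s$ replaces $X(\bar\xi_s)$ by $X(\bar\xi_s+h_i)$. The other terms outside $E^0_j$ are, at this stage, $X(\bar\xi_{s'})$ with $s'>s$ and $X(\bar\xi_{s'}+h_j)$ with $s'<s$. They commute with the row, because $(u_{st},\bar\xi_{s'})=\frac12a_{ij}(\sgn(s'-s)-1)$ and $(u_{st},h_j)=a_{ij}$. Hence $\Ad_{\Phi(u)}E_j^1=E_j^0+\sum_\alpha X(\bar\xi_\alpha+h_j)$, and conjugation by $G$ brings this back to $E_j^1$.
\end{proof}

\section{Wave operators}
\label{sec-wave}

The definitions of $\Hc_+$, of $G$ and of a graded array make sense for any commuting Heisenberg operators $h_1,\dots,h_n$. We work in this generality until Proposition~\ref{prop-int}. The vectors $\chi(h_1,\dots,h_n)f_0$, with $\chi\in C_c^\infty(\R^n_{>0})$ and $f_0$ a Schwartz function, are Schwartz functions and span a dense subspace of $\Hc_+$.

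\begin{lemma}
\label{cook}
If $f$ is such a vector and $\ell$ has weight $i$, then $\|(\ph(\ell)-1)G^{-k}f\|=O(k^{-3/2})$ as $k\to+\infty$.
\end{lemma}

\begin{proof}
The norm equals $\|(\ph(\ell-kh_i)-1)f\|$. Since $(\ell,h_i)=2$, we may realize $h_i=y$ and $\ell=\frac1{\pi\ii}\partial_y$ on vector-valued functions of $y\in\R$. Then $f(y)$ is smooth, with compact support in $[\delta,\infty)$ for some $\delta>0$. The spectral measure of $\ell-kh_i$ in the state $f$ is
$$
\frac12\left\|\int e^{-\pi\ii(\tau y+ky^2/2)}f(y)\,dy\right\|^2d\tau .
$$
For $\tau\ge-k\delta/2$, the phase has derivative $\tau+ky\ge\tau+k\delta\ge k\delta/2$ on the support of $f$. Two integrations by parts then bound the density by $C(\tau+k\delta)^{-4}$, so this half-line has measure $O(k^{-3})$. For $\tau\le-k\delta/2$, the quantity $|\ph(\tau)-1|$ is exponentially small in $k$ by~(c).
\end{proof}

Let $u$ be a graded array and $D=G\Phi(u)$. For $f$ as above,
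$$
\|D^kG^{-k}f-D^{k-1}G^{1-k}f\|=\|(\Phi(u)-1)G^{-k}f\|\le\sum_{s,t}\|(\ph(u_{st})-1)G^{-k}f\|,
$$
and the right side is summable in $k$. Therefore the strong limit
$$
J(u)=\lim_{k\to+\infty}D^kG^{-k}\colon\Hc_+\longrightarrow\Hc
$$
exists and is an isometry. We call it the \emph{wave operator} of $u$.

For a bounded operator $A$, write $A^\infty$ for the strong limit of $G^kAG^{-k}$ on $\Hc_+$, if it exists and maps $\Hc_+$ to itself. The operation $A\mapsto A^\infty$ is multiplicative. If $A$ commutes with the $h_i$, then $A^\infty$ is the restriction of $A$. If $\ell$ has weight $i$, then $(\ph(\ell)^{\pm1})^\infty=1$ by Lemma~\ref{cook}. Finally,
\beq
\label{intertwine}
AJ(u)=J(u)A^\infty\qquad\text{if $A$ commutes with $D$ and $A^\infty$ exists},
\eeq
because then $AD^kG^{-k}=D^kG^{-k}\cdot G^kAG^{-k}$.

\begin{prop}
\label{prop-int}
The wave operator $J$ of the array~\eqref{twist-array} intertwines the operators $E_i^0$, $1\otimes F_i$, $K_i\otimes K_i$ on $\Hc_+$ with the operators $E_i^1$, $1\otimes F_i$, $K_i\otimes K_i$ on $\Hc$.
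\end{prop}

\begin{proof}
Let $\psi$ be a bounded Borel function. Apply~\eqref{intertwine} to $\psi(1\otimes F_i)$, $\psi(K_i\otimes K_i)$ and $\psi(E_i^1)$, which commute with $D$ by Proposition~\ref{prop-D}. The first two commute with the $h_j$, so it remains to show that $\psi(E_i^1)^\infty=\psi(E_i^0)$.

By Lemma~\ref{pairings}(1,2), the exponents of $E_i^1$ form a chain if we list first the $\hat\xi_\alpha$ with $\alpha$ in $T_1$, then all the $\bar\xi_\alpha$, and then the $\hat\xi_\alpha$ with $\alpha$ in $T_2$. Let $\ell$ be the last member of the first group. Lemma~\ref{chain} lets us delete the terms $X(\bar\xi_\alpha)$ one at a time, so $E_i^1=U^{-1}E_i^0U$, where $U$ is a product of factors $\ph(\bar\xi_\alpha-\ell)$. Each $\bar\xi_\alpha-\ell$ has weight $i$. Hence $(U^{\pm1})^\infty=1$, and the claim follows.
\end{proof}

\section{Reduction to the $q$-deformed open Toda lattice}
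\label{sec-toda}

\begin{prop}
\label{prop-onto}
The wave operator of any graded array is onto.
\end{prop}

The proof occupies this section. We first reduce to one shape.

\subsection{Word transformations}
Consider the following moves on words:
$$
\text{(M1) } ij\to ji\ \text{ if }|i-j|>1,\qquad\text{(M2) } ii\to i,\qquad\text{(M3) } iji\to jij\ \text{ if }|i-j|=1,
$$
and (M4), which carries the first letter to the end. They preserve the set of letters in a word.

\begin{lemma}
\label{moves}
Let $u$ be a graded array of shape $(\bi,\bj)$, and apply one move to $\bi$ or to $\bj$. There is a graded array $u'$ of the new shape, with the same $h_i$, such that $J(u')$ is onto if and only if $J(u)$ is.
\end{lemma}

\begin{proof}
By symmetry we may assume that the move is applied to $\bi$. For (M1), exchange the two rows. This changes neither~\eqref{array} nor the column sums in~\eqref{columns}.

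For (M2) and (M3), let $s<s'$ be the two rows of color $i$ that are involved. The operator $v=u_{s't}-u_{st}$ does not depend on $t$ and commutes with the $h_j$. By~\eqref{array}, its pairing $(v,\cdot)$ is $-1$ on the rows $s$ and $s'$, is $1$ on the row between them in case (M3), and is $0$ on all other rows. By Lemma~\ref{rules}, conjugation by $\ph(v)$ acts on the column sums by
$$
X(u_{st})+X(u_{s't})\longmapsto X(u_{st}),\qquad X(u_{s+1,t})\longmapsto X(u_{s+1,t}+v)+X(u_{s+1,t}),
$$
where the second rule occurs only in case (M3). For (M2), let $u'$ be $u$ with the row $s'$ deleted. For (M3), replace the three rows by the rows $u_{s+1,t}+v$, $u_{st}$, $u_{s+1,t}$, in this order. Adding $v$ to row $s+1$ lowers its pairing with row $s$ by $1$ and raises its pairing with row $s+1$ by $1$, as~\eqref{array} requires of the new first row. So in both cases $u'$ is a graded array, and $\Phi(u')=\Ad_{\ph(v)}\Phi(u)$ by~\eqref{columns}. Since $\ph(v)$ commutes with $G$ and preserves $\Hc_+$, we get $J(u')=\ph(v)J(u)\ph(v)^{-1}$.

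For (M4), let $i$ be the color of the first row. Add $h_i$ to the entries of this row and move it to the end. For an entry of color $j$ in another row, the pairing with the moved row increases by $a_{ij}$. So the result $u'$ is again a graded array. Write $\Phi(u)=R'R$, where $R$ is the product over the first row. Then $\Phi(u')=G^{-1}RGR'$, and hence $G\Phi(u')=R\,G\Phi(u)R^{-1}$. As $(R^{-1})^\infty=1$, this gives $J(u')=RJ(u)$.
\end{proof}

The following is the familiar argument behind Markov traces on Hecke algebras, see~\cite{Jon87}.

\begin{lemma}
\label{coxeter}
A word containing all the letters $1,\dots,n$ can be transformed by the moves into $(n,\dots,1)$, and also into $(1,\dots,n)$.
\end{lemma}

\begin{proof}
We first show by induction on $m$ that (M1)--(M3) turn any word in letters $\le m$ into a word with at most one $m$. Between two successive occurrences of $m$ we may assume that there is at most one $m-1$. By (M1) we then obtain a subword $(m,m)$ or $(m,m-1,m)$, and (M2) or (M3) lowers the number of $m$'s.

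Now suppose that our word is $(n,\dots,m+1)$ followed by a word in letters $\le m$, as is the case for $m=n$. Bring the latter to the form $(\bi',m,\bi'')$, where $\bi'$ and $\bi''$ have letters $<m$. Move $\bi'$ to the front by (M1), and then to the end by (M4). The word is now $(n,\dots,m)$ followed by letters $<m$. Continuing, we reach $(n,\dots,1)$. The symmetry $i\mapsto n+1-i$ gives the second claim.
\end{proof}

\subsection{The Baxter operator}
On $L^2(\R^{n+1})$, put
\beq
\label{model}
u_j=x_{j+1}-x_j,\qquad h_j=p_j-p_{j+1},\qquad 1\le j\le n .
\eeq
For $z\in\R$, the \emph{Baxter operator} of the $q$-deformed $\mathfrak{gl}_{n+1}$ open Toda lattice is the unitary
$$
Q(z)=\ph(p_1+z)\,\ph(p_2+u_1+z)\,\ph(p_2+z)\cdots\ph(p_{n+1}+u_n+z)\,\ph(p_{n+1}+z).
$$
It is a generating object for the Toda Hamiltonians, and is called the top Baxter operator in~\cite{SS18}. The $q$-Whittaker functions are its eigenfunctions. We use their Plancherel theorem in the following form.

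\begin{theorem}[\cite{SS18}]
\label{plancherel}
The Whittaker transform $\Wc$ is a unitary map from $L^2(\R^{n+1})$ onto the space of symmetric functions of $\nu\in\R^{n+1}$ that are square-integrable for the Sklyanin measure. It carries $Q(z)$ to multiplication by $\prod_k\ph(\nu_k+z)$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop-onto}]
By Lemmas~\ref{moves} and~\ref{coxeter}, we may assume that $\bi=(1,\dots,n)$ and $\bj=(n,\dots,1)$. The array then has one entry $u_i$ of each color. These entries commute by~\eqref{array}, and $(u_i,h_j)=a_{ij}$ is nondegenerate. By the Stone--von Neumann theorem, any such system is a multiple of a single irreducible one. So it is enough to treat the system~\eqref{model}, for which $D=G\prod_j\ph(u_j)$.

Let us check that $D$ commutes with $Q(z)$. In the next formulas, terms containing $u_0$ or $u_{n+1}$ are omitted. By Lemma~\ref{chain}, $Q(z)=g(Y_1)\cdots g(Y_{n+1})$, where
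$$
Y_k=X(p_k+z)+X(p_k+u_{k-1}+z).
$$
Since $(u_{k-1},p_k)=-1$ and $(u_k,p_k)=1$, conjugation by $\prod_j\ph(u_j)$ sends $Y_k$ to $X(p_k+u_k+z)+X(p_k+z)$. Hence it sends $g(Y_k)$ to $\ph(p_k+z)\ph(p_k+u_k+z)$. Conjugation by $G$ then replaces $p_k+u_k$ by $p_{k+1}+u_k$, and the product over $k$ is $Q(z)$ again.

The operator $p_{k+1}+u_k+z$ has weight $k$, so~\eqref{intertwine} gives
$$
Q(z)J=J\prod_k\ph(p_k+z).
$$
Let $\Cc\subset\R^{n+1}$ be the open chamber $\nu_1>\dots>\nu_{n+1}$. The Fourier transform identifies $\Hc_+$ with $L^2(\Cc)$. Restricting to $\Cc$ and rescaling by the square root of the density, we identify the target of $\Wc$ with $L^2(\Cc)$ as well. Then $\Wc J$ is an isometry of $L^2(\Cc)$ that commutes with multiplication by the unimodular functions $\prod_k\ph(\nu_k+z)$.

For rational $z$ these functions separate the points of $\Cc$. Indeed, their values determine a meromorphic function of $z$, whose poles nearest to the real axis determine the $\nu_k$ by~(a). So they generate the maximal abelian algebra $L^\infty(\Cc)$, and $\Wc J$ is multiplication by a function. An isometry of this kind is onto. Since $\Wc$ is unitary, $J$ is onto.
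\end{proof}

\section{Construction of the intertwiner}
\label{sec-int}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $J$ be the wave operator of the array~\eqref{twist-array}. By Proposition~\ref{prop-onto}, it is a unitary map from $\Hc_+$ onto $\Pc_\la\otimes\Pc_\mu$. By Propositions~\ref{prop-W} and~\ref{prop-int}, the unitary
$$
\mathfrak I=J^{-1}W\colon\Pc_\la\otimes\Pc_\mu\longrightarrow\Hc_+
$$
carries $\Delta(E_i)$, $\Delta(F_i)$, $\Delta(K_i)$ to $E_i^0$, $1\otimes F_i$, $K_i\otimes K_i$. Proposition~\ref{prop-free} identifies $\Hc_+$, with this action, with $\int^\oplus_{\Cc^+}\Pc_\nu\otimes\Mc\,dm(\nu)$. Since $\Mc$ is the Hilbert space of every $\Mc^\nu_{\la,\mu}$, the theorem follows.
\end{proof}

\begin{remark}
The intertwiner is explicit. Writing $u-kh$ for the array obtained by subtracting $kh_i$ from the entries of color $i$, we have the strongly convergent product
$$
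\mathfrak I^{-1}=\Phi(w)^{-1}\,\Phi(u-h)\,\Phi(u-2h)\,\Phi(u-3h)\cdots\qquad\text{on }\Hc_+ .
$$
The multiplicity space of $\Pc_\nu$ appears here as the weight space $\{h_i=\nu_i-\nu_{i-1}\}$ of $\Pc_\la$. As in~\cite{SS17}, the theorem concerns the action of the quantum group, and $\Mc^\nu_{\la,\mu}$ enters it through its Hilbert space.
\end{remark}

\begin{remark}
For $n=1$ we have $\Mc=\C$, and Theorem~\ref{main} is the decomposition of Ponsot and Teschner. The operator $W$ is then a product of two dilogarithms, and $u$ is a $2\times2$ array. Two moves (M2) conjugate $D$ to $e^{\pi\ii h^2/2}\ph(u_{11})$ with $(u_{11},h)=2$, which is the rank one Dehn twist operator studied in~\cite{Kas01}.
\end{remark}

\end{document}
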